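\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A martingale approach to the two-phase drift]
{A short martingale proof of Pinsky's theorems on diffusions with a ``use it or lose it'' drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pinsky studied a one-dimensional diffusion which follows a transient drift near its running maximum and a recurrent drift farther below. We give short proofs of his results on its transience, recurrence and speed. Measured in a suitable scale, the distance to the maximum differs from the maximum by a local martingale. One use of optional stopping then gives a necessary and sufficient integral test for recurrence, from which each of his four transience/recurrence theorems follows in a few lines. A second change of scale gives the speed.
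\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A classical one-dimensional diffusion is classified as transient or recurrent by an integral test on its scale function. For processes with memory, one usually has to work much harder. Pinsky \cite{P14} introduced a diffusion whose drift switches according to the distance from the running maximum, and found delicate thresholds between transience and recurrence. In this paper we show that his process also obeys an integral test, with a proof not much longer than the classical one. We use it to reprove his four transience/recurrence theorems, including the critical cases, and we also give a short proof of his formula for the speed.

Let $b^T$ and $b^R$ be continuous functions on $\mathbb R$, with scale functions
$$
u_T(x)=\int_0^x\exp\Big(-\int_0^y2b^T(r)dr\Big)dy,\qquad
u_R(x)=\int_0^x\exp\Big(-\int_0^y2b^R(r)dr\Big)dy.
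$$
We assume that $b^T$ is transient to $+\infty$ and that $b^R$ is recurrent, that is,
\begin{equation}\label{scale}
u_T(-\infty)=-\infty,\qquad u_T(\infty)<\infty,\qquad u_R(\pm\infty)=\pm\infty.
\end{equation}
Let $\gamma:\mathbb R\to(0,\infty)$ be continuous, and assume that
$$
\ell(m)=m-\gamma(m)\quad\text{is nondecreasing and}\quad \lim_{m\to\infty}\ell(m)=\infty.
$$
This includes the functions considered in \cite{P14}, which are defined on $[0,\infty)$ and satisfy $\gamma'<1$; extend them by a constant. The two-phase drift is
$$
\beta(x,m)=\begin{cases}b^T(x),& x>\ell(m);\\ b^R(x),& x\le \ell(m),\end{cases}
$$
and the process $X$ solves
\begin{equation}\label{sde}
X(t)=x_0+W(t)+\int_0^t\beta(X(s),M(s))ds,\qquad M(t)=\max_{0\le s\le t}X(s),
\end{equation}
where $W$ is a Brownian motion. Since $\beta$ is locally bounded, Girsanov's theorem gives a solution, unique in law, up to the explosion time $\zeta\le\infty$. Our arguments apply to any solution.

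We call $X$ \emph{recurrent} if, for every $x_0$, almost surely $\zeta=\infty$ and $X$ visits every point at arbitrarily large times. We call $X$ \emph{transient} if, for every $x_0$, almost surely $X(t)\to\infty$ as $t\uparrow\zeta$. Explosion has to be allowed only because Theorem \ref{T3}(ii) puts no upper bound on $b^T$. In Theorems \ref{T1}--\ref{T4} one has $\zeta=\infty$ unless the classical diffusion with drift $b^T$ itself explodes; see the remark at the end of section 3.

Theorems \ref{T1}--\ref{T5} below are Pinsky's, numbered as in the arXiv version of \cite{P14}. The first two treat a constant transient drift.

\begin{theorem}\label{T1}
Let $\gamma$ be constant and $b^T\equiv b>0$. If $b^R\vee0$ is a recurrent drift, then $X$ is recurrent.
\end{theorem}

\begin{theorem}\label{T2}
Let $\gamma$ be constant and $b^T\equiv b>0$. Then $X$ is transient for some recurrent drift $b^R$.
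\end{theorem}

The next two give the thresholds when $b^R\equiv0$. Write $\log^{(j)}$ for the $j$-fold iterated logarithm and, for large $x$, put
$$
\lambda_k(x)=\log^{(2)}x+k\log^{(3)}x.
$$

\begin{theorem}\label{T3}
Let $\gamma$ be constant and $b^R\equiv0$.

\noindent i. If $b^T(x)\le\frac1{2\gamma}\lambda_1(x)$ for large $x$, then $X$ is recurrent.

\noindent ii. If $b^T(x)\ge\frac1{2\gamma}\lambda_k(x)$ for some $k>1$ and large $x$, then $X$ is transient.
\end{theorem}

\begin{theorem}\label{T4}
Let $b^T\equiv b>0$ and $b^R\equiv0$.

\noindent i. If $\gamma(x)\le\frac1{2b}\lambda_1(x)$ for large $x$, then $X$ is recurrent.

\noindent ii. If $\gamma(x)\ge\frac1{2b}\lambda_k(x)$ for some $k>1$ and large $x$, then $X$ is transient.
\end{theorem}

In the theorem on the speed, both phases are constant, the diffusion coefficient is arbitrary, and \eqref{scale} is not assumed.

\begin{theorem}\label{T5}
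Let $a,c,\gamma>0$ and $b\in\mathbb R$. Let $\mu(y)=b$ for $y<\gamma$ and $\mu(y)=c$ for $y\ge\gamma$, and let $X$ solve $dX=\sqrt a\,dW+\mu(M-X)dt$. Then
$$
\lim_{t\to\infty}\frac{X(t)}t=\Big(\frac2a\int_0^\gamma e^{-2br/a}dr+\frac1c\,e^{-2b\gamma/a}\Big)^{-1}\quad\text{a.s.}
$$
\end{theorem}

\begin{remark}
For $b>0$ the limit equals $bc/\big(c+(b-c)e^{-2b\gamma/a}\big)$. This is Pinsky's expression after a common factor $e^{2b\gamma/a}-1$ is cancelled. The proof does not use the sign of $b$.
\end{remark}

We now state the test from which Theorems \ref{T1}--\ref{T4} will be read off. For $x\le m$, define
\begin{equation}\label{rho}
\rho(x,m)=\int_x^m\exp\Big(\int_y^m2\beta(r,m)dr\Big)dy.
\end{equation}
This is the distance from $x$ to $m$ in the natural scale of the drift $\beta(\cdot,m)$, when that scale is normalized to have slope one at $m$.

\begin{theorem}\label{test}
The process $X$ in \eqref{sde} is recurrent if
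$$
\int^\infty\frac{dm}{\rho(0,m)}=\infty,
$$
and is transient otherwise.
\end{theorem}

The only earlier proof of Theorems \ref{T1}--\ref{T4} that we know is that of \cite{P14}. It cuts the path into pieces of classical diffusions, and uses the law of the maximum at the first down-crossing, taken from \cite{P10}. Recurrence is thereby reduced to the divergence of a random series along an auxiliary Markov chain. The growth of that chain is then estimated using difference equations and laws of large numbers, and a comparison theorem handles the inequalities in the hypotheses. None of these steps is needed here. We use only optional stopping and It\^o's formula, the latter in its standard form for $C^1$ functions which are piecewise $C^2$ \cite[Chapter VI]{RY}. Comparison of drifts becomes an inequality between integrands in \eqref{rho}.

The tools themselves are old. For classical diffusions, the exponential formula of section 3 is due to Lehoczky \cite{L77}; see \cite{F22} and \cite{SV24} for proofs by excursion theory. The martingale that we stop is of the type introduced by Az\'ema and Yor \cite{AY79}. Nikeghbali \cite[Section 3]{N06} used this same martingale to extend a Brownian formula of Knight to a large class of submartingales, and our proof of Proposition \ref{exit} adapts his argument. Exit problems for diffusions whose coefficients depend on running extrema are treated in \cite{FPZ13} and \cite{GR16}. Our contribution is to observe that \eqref{rho} brings the two-phase process into this framework (Lemma \ref{key}), and that Pinsky's theorems then follow at once. We keep two ideas from \cite{P14}: the passage to $b^R\vee0$ in Theorem \ref{T1}, and the use of thin spikes in $u_R'$ in Theorem \ref{T2}.

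Section 2 contains the basic identity for $\rho(X,M)$, and section 3 derives Theorem \ref{test} from it. Theorems \ref{T1}--\ref{T5} are then proved in turn in sections 4--8.

\section{The distance to the maximum in natural scale}

Writing $\ell=\ell(m)$ and evaluating \eqref{rho}, we have
\begin{align}
\rho(x,m)&=\frac{u_T(m)-u_T(x)}{u_T'(m)},&& \ell\le x\le m;\label{near}\\
\rho(x,m)&=\rho(\ell,m)+\frac{u_T'(\ell)}{u_T'(m)}\cdot\frac{u_R(\ell)-u_R(x)}{u_R'(\ell)},&& x\le\ell.\label{far}
\end{align}
Thus $\rho$ is continuous, is strictly decreasing in $x$, and vanishes at $x=m$. For fixed $z$ and for $\ell(m)>z$, formula \eqref{far} expresses $\rho(z,m)$ as a $C^1$ function of $(m,\ell(m))$. Since $\ell$ is monotone, $\rho(z,\cdot)$ is locally of bounded variation in that range. From \eqref{far} and $u_R(\pm\infty)=\pm\infty$ we also obtain
\begin{equation}\label{limits}
\lim_{z\to-\infty}\rho(z,m)=\infty,\qquad \lim_{m\to\infty}\frac{\rho(z,m)}{\rho(0,m)}=1.
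\end{equation}

We will repeatedly use the fact that $M$ is locally constant on the open set of times $\{X<M\}$.

\begin{lemma}\label{key}
Let $D=\rho(X,M)$. Then on $[0,\zeta)$,
\begin{equation}\label{dD}
dD=dM+\rho_x(X,M)\,dW.
\end{equation}
\end{lemma}

\begin{proof}
The derivative $\rho_x(x,m)=-\exp(\int_x^m2\beta(r,m)dr)$ is continuous, and
$$
\tfrac12\rho_{xx}+\beta\rho_x=0\quad\text{for }x\ne\ell(m).
$$
Since $\gamma>0$, the two open sets of times $\{X<M\}$ and $\{X>\ell(M)\}$ cover $[0,\zeta)$.

On an interval contained in the first set, $M$ equals a constant $m$. The function $\rho(\cdot,m)$ is $C^1$ and piecewise $C^2$, so It\^o's formula gives $dD=\rho_x\,dW$. As $dM=0$ there, this is \eqref{dD}.

On an interval contained in the second set, $\rho$ is given by \eqref{near}, which is $C^2$ in $x$ and $C^1$ in $m$. It\^o's formula gives $dD=\rho_x\,dW+\rho_m\,dM$. The measure $dM$ is carried by $\{X=M\}$, and $\rho_m(m,m)=1$ by \eqref{near}. So \eqref{dD} holds here too.

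Apply these computations from each rational time until the next exit from the set in question. They show that, almost surely, the continuous process $D-M-\int\rho_x(X,M)dW$ is locally constant on $(0,\zeta)$. It is therefore constant.
\end{proof}

\section{An exit formula and the proof of Theorem \ref{test}}

Let $\tau_x$ denote the first time that $X$ hits $x$, with $\tau_x=\infty$ if it never does.

\begin{proposition}\label{exit}
Let $x_0\le x<y$ and $z<\ell(x)$. Conditionally on $\tau_x<\zeta$, the probability that after time $\tau_x$ the process hits $y$ before $z$ is
$$
\exp\Big(-\int_x^y\frac{dm}{\rho(z,m)}\Big).
$$
\end{proposition}

\begin{proof}
Work on $\{\tau_x<\zeta\}$, and let $\sigma$ be the first exit time from $(z,y)$ after $\tau_x$. If there were no exit, then $X$ and its drift would be bounded. We would then have $\zeta=\infty$, and the increments of $W$ over unit intervals would be bounded, an event of probability zero. Hence $\sigma<\zeta$ a.s.

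For $m\in[x,y]$, let
$$
G(m)=\exp\Big(-\int_m^y\frac{dr}{\rho(z,r)}\Big),\qquad g(m)=G'(m)=\frac{G(m)}{\rho(z,m)}.
$$
The function $g$ is continuous and of bounded variation. On $[\tau_x,\sigma]$ we have $M\in[x,y]$, and we define
$$
V=G(M)-g(M)D=G(M)\Big(1-\frac{\rho(X,M)}{\rho(z,M)}\Big).
$$
The measure $d(g(M))$ is carried by $\{X=M\}$, where $D=0$. By the product rule and Lemma \ref{key},
$$
dV=g(M)\,dM-g(M)\,dD=-g(M)\rho_x(X,M)\,dW.
$$
Also $0\le V\le1$, because $z\le X\le M$. So $V$ is a bounded martingale. It starts from $V(\tau_x)=G(x)$, and $V(\sigma)$ equals $1$ if $X(\sigma)=y$ and $0$ if $X(\sigma)=z$. Optional stopping completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
In Proposition \ref{exit}, take $x=x_0$ and let $z\to-\infty$. By the first limit in \eqref{limits} and dominated convergence, $\tau_y<\zeta$ a.s. for every $y>x_0$. Since $X$ is continuous on $[0,\zeta)$, it follows that $\tau_y\uparrow\zeta$ as $y\to\infty$. Letting $y\to\infty$ in the proposition now gives
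\begin{equation}\label{escape}
P\big(X(t)>z\ \text{for all}\ t\in[\tau_x,\zeta)\big)=\exp\Big(-\int_x^\infty\frac{dm}{\rho(z,m)}\Big)
\end{equation}
whenever $x\ge x_0$ and $\ell(x)>z$. By the second limit in \eqref{limits}, the integral in \eqref{escape} converges if and only if the one in the theorem does.

If it converges, then for each $z$ the right hand side of \eqref{escape} tends to $1$ as $x\to\infty$. Hence $\liminf_{t\uparrow\zeta}X(t)\ge z$ a.s. for each $z$, and $X$ is transient.

If it diverges, then almost surely, for every integer $z$ and all large integers $x$, the process hits $z$ after $\tau_x$. Hence $\liminf X(t)=-\infty$ and $\limsup X(t)=\infty$ as $t\uparrow\zeta$. In particular, $X$ crosses $[0,1]$ infinitely often. This cannot happen in finite time, because the drift is bounded while $X\in[0,1]$ and $W$ is uniformly continuous on bounded intervals. So $\zeta=\infty$, and $X$ is recurrent.
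\end{proof}

\begin{remark}
We justify the assertion about explosion made in section 1. In Theorem \ref{T4} the drift is bounded, so $\zeta=\infty$. In the other transient cases, $\gamma$ is constant and $b^T\ge0$ near $+\infty$. On $\{\zeta<\infty\}$, take an integer $x$ so large that $b^T\ge0$ on $[x-\gamma,\infty)$ and the oscillation of $W$ on $[\tau_x,\zeta]$ is less than $\gamma$. From time $\tau_x$ until $M-X$ reaches $\gamma$, the drift is nonnegative, so $M-X$ is bounded by that oscillation. Hence $M-X$ never reaches $\gamma$, and $dX=dW+b^T(X)dt$ on $[\tau_x,\zeta)$. Thus $X$ can explode only if the classical diffusion with drift $b^T$ can.
\end{remark}

\section{Proof of Theorem \ref{T1}}

Let $\gamma$ be constant and $b^T\equiv b>0$, and put $\kappa=(1-e^{-2b\gamma})/(2b)$. By \eqref{near} and \eqref{far},
\begin{equation}\label{const}
\frac1{\rho(0,s+\gamma)}=e^{-2b\gamma}\,\frac{u_R'(s)}{u_R(s)+\kappa u_R'(s)},\qquad s\ge0.
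\end{equation}
By \eqref{rho}, replacing $b^R$ with $b^R\vee0$ can only increase $\rho$. So it suffices to show that the integral of \eqref{const} diverges when $b^R$ is recurrent and nonnegative. In that case $u_R'\le1$ on $[0,\infty)$, and the last fraction in \eqref{const} is at least the derivative of $\log(u_R+\kappa)$. Since $u_R(\infty)=\infty$, the integral diverges, and Theorem \ref{test} gives recurrence.
\hfill$\square$

\section{Proof of Theorem \ref{T2}}

For $n\ge1$, choose a smooth $\psi_n\ge0$ with integral $1$, supported in $I_n=[n,n+2^{-n}]$. Put
$$
w(s)=e^{-s}+\sum_{n\ge1}\psi_n(s),\qquad b^R=-\frac{w'}{2w}.
$$
Then $u_R'=w$, so $u_R(\pm\infty)=\pm\infty$ and $b^R$ is recurrent. The last fraction in \eqref{const} is at most $1/\kappa$ on $\bigcup_nI_n$, a set of measure $1$. On the rest of $[1,\infty)$ it is at most $e^{-s}/u_R(1)$. It is therefore integrable, and Theorem \ref{test} gives transience.
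\hfill$\square$

\section{Proof of Theorem \ref{T3}}

For $k\ge1$, the function $\lambda_k$ is eventually positive and increasing, and
\begin{equation}\label{series}
\int^\infty\frac{dm}{m\,e^{\lambda_k(m)}}=\int^\infty\frac{dm}{m\log m\,(\log^{(2)}m)^k}<\infty
\quad\text{if and only if}\quad k>1.
\end{equation}
When $b^R\equiv0$, definition \eqref{rho} reads
\begin{equation}\label{bm}
\rho(0,m)=\int_0^m\exp\Big(\int_{y\vee\ell(m)}^m2b^T(r)dr\Big)dy.
\end{equation}
Let $m$ be large. In case (i), $2b^T\le\lambda_1(m)/\gamma$ on $[m-\gamma,m]$, so
$$
\rho(0,m)\le m\,e^{\lambda_1(m)}.
$$
In case (ii), $2b^T\ge\lambda_k(m-\gamma)/\gamma$ on $[m-\gamma,m]$. Keeping only $y\le m-\gamma$ in \eqref{bm} gives
$$
\rho(0,m)\ge(m-\gamma)\,e^{\lambda_k(m-\gamma)}.
$$
Both assertions now follow from \eqref{series} and Theorem \ref{test}.
\hfill$\square$

\section{Proof of Theorem \ref{T4}}

The exponent in \eqref{bm} is now $2b\min(m-y,\gamma(m))$. Let $m$ be large. In case (i) the exponent is at most $\lambda_1(m)$, so $\rho(0,m)\le m\,e^{\lambda_1(m)}$. In case (ii) it is at least $\lambda_k(m)$ for all $y\le m/2$, so $\rho(0,m)\ge\frac12m\,e^{\lambda_k(m)}$. Again we conclude by \eqref{series} and Theorem \ref{test}.
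\hfill$\square$

\section{Proof of Theorem \ref{T5}}

Let $Y=M-X$, so that $dY=dM-\mu(Y)dt-\sqrt a\,dW$. For $y\ge0$, define
$$
f(y)=\frac2a\int_y^\infty\exp\Big(-\frac2a\int_y^r\mu(s)ds\Big)dr,\qquad F(y)=\int_0^yf(r)dr.
$$
The limit claimed in the theorem is $1/f(0)$. The function $f$ is positive and continuous, and it equals $1/c$ on $[\gamma,\infty)$. It is therefore bounded above and away from zero. It is piecewise $C^1$, with $\frac a2f'-\mu f=-1$ for $y\ne\gamma$. Since $dM$ is carried by $\{Y=0\}$, It\^o's formula gives
\begin{equation}\label{speed}
f(0)\big(M(t)-x_0\big)=Z(t)+F(Y(t)),
\end{equation}
where
$$
Z(t)=t+\sqrt a\int_0^tf(Y(s))dW(s).
$$
The stochastic integral is a Brownian motion run by a clock which is at most a constant times $t$. Hence $Z(t)/t\to1$ a.s.

The left hand side of \eqref{speed} is nondecreasing. The term $F(Y)$ is nonnegative, and it vanishes at a time $s\le t$ at which $X(s)=M(t)$. As in Skorokhod's reflection lemma, it follows that
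$$
f(0)\big(M(t)-x_0\big)=\max_{0\le s\le t}Z(s).
$$
Thus $M(t)/t\to1/f(0)$ a.s., and then \eqref{speed} gives $F(Y(t))/t\to0$ a.s. Since $F(y)\ge y\inf f$, we have $Y(t)/t\to0$ a.s. Therefore $X(t)/t=(M(t)-Y(t))/t\to1/f(0)$ a.s.
\hfill$\square$

\end{document}
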